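# The quadrilateral constant of the snowflaked line via Ptolemy's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dragomir and Nicas computed the quadrilateral constant of the α-snowflake of the real line by solving a constrained optimization problem. We give a direct half-page proof from Ptolemy's identity and the concavity of the logarithm. The same device proves their conjecture on snowflakes of higher-dimensional Euclidean spaces. We also give self-contained proofs of their two theorems on Banach spaces.

## 1. Introduction

For four points $x_1,x_2,x_3,x_4$ of a metric space $(X,\rho)$, not necessarily distinct, denote the sides and diagonals by

$$a=\rho(x_1,x_2),\quad b=\rho(x_2,x_3),\quad c=\rho(x_3,x_4),\quad d=\rho(x_4,x_1),$$
$$p=\rho(x_1,x_3),\quad q=\rho(x_2,x_4).$$

Let $0<\alpha\le 1$. The *quadrilateral constant* $C_0(X,\rho^\alpha)$ of the snowflake $(X,\rho^\alpha)$ is the least $\mu\ge0$ such that

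$$p^\alpha+q^\alpha\le \mu\max\{a^\alpha+c^\alpha,\ b^\alpha+d^\alpha\}\tag{1}$$

for all quadruples. The *quasi-hyperbolicity constant* is the infimum of the $\mu$ for which (1) holds up to a bounded additive error. Both were introduced by Dragomir and Nicas [2]. For normed spaces and their snowflakes the two constants agree, because dilation removes the error.

Our subject is the principal computation of [2].

**Theorem 1** ([2, Theorem 6.6]). *Let $0<\alpha\le1$, and let $m\ge1$ be the unique solution of*

$$(m-1)^\alpha+(m+1)^\alpha=2.\tag{2}$$

*Then $C_0(\mathbb R,|\cdot|^\alpha)=m^\alpha$.*

The solution exists and is unique because the left side of (2) increases continuously from $2^\alpha\le 2$ to $\infty$.

**The previous proof.** The only earlier proof I know is the one in [2], which takes several pages. It maximizes the minimum of two ratios over a planar region. An analysis of partial derivatives places the maximum on the curve where the ratios agree (Lemma 6.10). Two applications of the implicit function theorem give a tangency equation on that curve. A change of variables and a further monotonicity argument then show that only the symmetric configuration solves this equation (Lemma 6.13).

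**What is new.** Section 2 is a complete proof of Theorem 1 that uses no derivatives, no compactness and no cited results. Instead of locating a maximizer, we check (1) directly. Comparing the cross-ratio $pq/ac$ with $m^2$ tells us which term of the maximum to use.

The only tool is an integral formula for $x^\alpha+y^\alpha$ in terms of $x+y$ and $xy$. The monotonicity it expresses goes back at least to Efroymson, Swartz and Wendroff [3], and the integral is used for that purpose by Klemeš [6] and Sra [9]. The new step is to combine it with Ptolemy's identity and with multiplication by (2).

The remaining sections are supplements and are not needed for Theorem 1. Section 3 proves Conjecture 6.5 of [2]. Section 4 reproves the other two theorems displayed in the introduction of [2].

## 2. Proof of Theorem 1

**Lemma 2.** *Let $0<\alpha\le 1$. There is a function $F$ on $[0,\infty)^2$, concave and nondecreasing in each variable, such that*

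$$x^\alpha+y^\alpha=F(x+y,\,xy)\qquad\text{for all }x,y\ge0 .$$

*Proof.* For $\alpha=1$ take $F(s,t)=s$. For $\alpha<1$, rescaling $u$ shows that $\int_0^\infty\log(1+xu)\,u^{-1-\alpha}\,du=\kappa x^\alpha$ for a constant $0<\kappa<\infty$. Since $(1+xu)(1+yu)=1+(x+y)u+xyu^2$, we may take

$$F(s,t)=\frac1\kappa\int_0^\infty\log(1+su+tu^2)\,\frac{du}{u^{1+\alpha}} .$$

This is nondecreasing and concave because the logarithm is. ∎

*Proof of Theorem 1.* For the points $0,\,1,\,m,\,m+1$, inequality (1) reads $2m^\alpha\le2\mu$, by (2). Hence $C_0\ge m^\alpha$.

For the upper bound, let $x_1\le x_2\le x_3\le x_4$. Then $p=a+b$, $q=b+c$ and $d=a+b+c$, so

$$p-q=a-c,\qquad p+q=b+d,\qquad pq=ac+bd .$$

The last of these is Ptolemy's identity. Of the three sums in (1), $p^\alpha+q^\alpha$ is the largest, because $p\ge a$, $q\ge c$ and $F(p+q,pq)\ge F(b+d,bd)$. Relabelling the points only permutes the three sums. It therefore suffices to prove (1), with $\mu=m^\alpha$, for this labelling.

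*Case 1: $pq\le m^2ac$.* Then $(p+q)^2=(a-c)^2+4pq\le m^2(a+c)^2$, so

$$p^\alpha+q^\alpha=F(p+q,\,pq)\le F\big(m(a+c),\,m^2ac\big)=m^\alpha(a^\alpha+c^\alpha).$$

*Case 2: $pq> m^2ac$.* Put $t=(m^2-1)pq$. Ptolemy's identity gives $t\le m^2(pq-ac)=m^2bd$. Multiply $p^\alpha+q^\alpha$ by (2) and group the four terms into two pairs. Concavity and then monotonicity of $F$ give

$$\begin{aligned}
2(p^\alpha+q^\alpha)&=\big((m+1)^\alpha+(m-1)^\alpha\big)(p^\alpha+q^\alpha)\\
&=F\big((m+1)p+(m-1)q,\ t\big)+F\big((m-1)p+(m+1)q,\ t\big)\\
&\le 2F\big(m(p+q),\ t\big)\\
&\le 2F\big(m(b+d),\ m^2bd\big)=2m^\alpha(b^\alpha+d^\alpha).
\end{aligned}$$

In both cases (1) holds with $\mu=m^\alpha$. ∎

## 3. Higher dimensions

For Euclidean $\mathbb R^n$ with $n\ge2$, Dragomir and Nicas proved

$$2^{\alpha/2}\le C_0(\mathbb R^n,|\cdot|^\alpha)\le2^{\min\{\alpha,1/2\}}$$

and conjectured that the lower bound is exact [2, Conjecture 6.5]. The argument of Case 1 proves this. I know of no earlier proof.

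We use the inequalities of Ptolemy and Reshetnyak,

$$pq\le ac+bd,\qquad p^2+q^2\le a^2+c^2+2bd.\tag{3}$$

They hold for every quadruple in a CAT(0) space; see [4] and [10, Proposition 2.4]. In $\mathbb R^n$ the first is classical. The second is Cauchy–Schwarz, since $p^2+q^2-a^2-c^2=2\langle x_1-x_4,\,x_2-x_3\rangle$.

**Theorem 3.** *Let $0<\alpha\le1$. Every CAT(0) space satisfies $C_0(X,\rho^\alpha)\le2^{\alpha/2}$. Equality holds for Euclidean $\mathbb R^n$ with $n\ge2$.*

*Proof.* Relabel cyclically so that $bd\le ac$. By (3),

$$pq\le2ac,\qquad (p+q)^2\le a^2+c^2+6ac\le2(a+c)^2 .$$

Hence $p^\alpha+q^\alpha\le F\big(\sqrt2(a+c),\,2ac\big)=2^{\alpha/2}(a^\alpha+c^\alpha)$. The vertices of a square give equality in (1) with $\mu=2^{\alpha/2}$. ∎

The case $\alpha=1$ is [2, Corollary 4.3]. Schötz [8] derives from (3) sharp inequalities of a different form for exponents in $[1,2]$.

**Remark.** The bound $C_0(X,\rho^\alpha)\le2^\alpha$ for arbitrary metric spaces [2, Theorem 6.2] also needs no case analysis. Relabel cyclically so that $b$ is a shortest side. Then $p\le a+b\le2a$ and $q\le b+c\le2c$.

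## 4. The Banach space theorems

Let $B$ be a real Banach space with unit sphere $S$, and let $C(B)$ be the quadrilateral constant of its norm metric. Its *roundness* $r(B)$ is the supremum of the $r\ge1$ such that $p^r+q^r\le a^r+b^r+c^r+d^r$ for all quadruples.

**Theorem 4** ([2, Theorems 5.11 and 5.8]).

1. $C(B)\le2^{1/r(B)}$.
2. *If $\dim B\ge2$, then $C(B)\ge\sqrt2$.*
3. *If $\dim B\ge3$ and $C(B)=\sqrt2$, then $B$ is a Hilbert space.*

In [2], parts 2 and 3 are deduced from theorems on the James constant due to Gao and Lau [5] and to Komuro, Saito and Tanaka [7]. For part 2 we give the standard argument behind the Gao–Lau bound. Our proof of part 3 is longer than the citation it replaces, but it does not depend on [7].

We first show that

$$C(B)=A_2(B):=\sup_{\|x\|,\|y\|\le1}\frac{\|x+y\|+\|x-y\|}{2},\tag{4}$$

the constant of Baronti, Casini and Papini [1]. The parallelograms $0,x,x+y,y$ give $C(B)\ge A_2(B)$. Conversely, given a quadruple, put

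$$2x=(x_2-x_1)+(x_3-x_4),\qquad 2y=(x_3-x_2)+(x_4-x_1),$$

a substitution implicit in the proof of [2, Theorem 5.11]. Then $p=\|x+y\|$, $q=\|x-y\|$, $2\|x\|\le a+c$ and $2\|y\|\le b+d$. So $p+q\le A_2(B)\max\{a+c,\,b+d\}$, which proves (4).

*Proof of part 1.* Suppose the roundness inequality holds with exponent $r$. For $\|x\|,\|y\|\le1$ it gives $\|x+y\|^r+\|x-y\|^r\le4$. By convexity of $t\mapsto t^r$, $A_2(B)\le2^{1/r}$. ∎

*Proof of part 2.* Let $x\in S$. By the intermediate value theorem, every open half-plane bounded by $\mathbb Rx$ contains a point $y\in S$ with $\|x+y\|=\|x-y\|=:\lambda$. Testing (4) on the pair $x,y$ and on the pair $(x\pm y)/\lambda$ gives

$$C(B)\ge\max\{\lambda,\,2/\lambda\}\ge\sqrt2.\tag{5}$$

This proves the claim. ∎

*Proof of part 3.* The parallelogram law involves only two vectors at a time, so we may assume $\dim B=3$. For $x\in S$ let

$$\Gamma_x=\{y\in S:\ \|x+y\|=\|x-y\|=\sqrt2\}.$$

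Then $\Gamma_x=-\Gamma_x$, and $y\in\Gamma_x$ if and only if $x\in\Gamma_y$. By (5), $\Gamma_x$ meets every open half-plane bounded by $\mathbb Rx$. We say that a functional $f$ *norms* $z$ if $\|f\|=1$ and $f(z)=\|z\|$.

*Step 1: $\Gamma_x$ is a closed rectifiable curve meeting each such half-plane exactly once.*

The convex body $K=\{z:\|x+z\|\le\sqrt2,\ \|x-z\|\le\sqrt2\}$ contains $\Gamma_x$ and has $0$ in its interior. Given $y\in\Gamma_x$, let $g$ norm $x+y$ and let $h$ norm $x-y$. Then $g(x),h(x)\ge\sqrt2-1$, and

$$g(z-y)\le0\le h(z-y)\qquad(z\in K).\tag{6}$$

Let $\pi$ be a linear projection with kernel $\mathbb Rx$. For $z\in K$ write $z-y=\tau x+\pi(z-y)$. Then (6) gives $(\sqrt2-1)|\tau|\le\|\pi z-\pi y\|$.

Thus $\pi$ is bi-Lipschitz on $\Gamma_x$. Also, the line $y+\mathbb Rx$ meets $K$ only at $y$, so $\pi y$ lies on the convex curve bounding the planar body $\pi K$. Since $\pi\Gamma_x$ meets every ray from $0$ in that plane, it is the whole curve. The claim follows.

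*Step 2: $\Gamma_x=S\cap\ker f_x$ for some functional $f_x$ that norms $x$.*

Both sets meet each half-plane exactly once, so either inclusion suffices. Suppose first that $x$ is a smooth point, that is, it has a unique norming functional $f_x$. With $y,g,h$ as above, (4) gives

$$g(x'+y)+h(x'-y)\le2\sqrt2\qquad(\|x'\|\le1),$$

with equality at $x'=x$. So the nonzero functional $g+h$ attains its norm at $x$, and is therefore a positive multiple of $f_x$.

Parametrize $\Gamma_x$ by arc length as $y(t)$. Wherever $\dot y(t)$ exists, (6) applied at $y=y(t)$ gives $g(\dot y)=h(\dot y)=0$, and hence $f_x(\dot y)=0$. So $f_x$ is constant on $\Gamma_x$. The constant is $0$ because $\Gamma_x=-\Gamma_x$.

Smooth points are dense in $S$. For general $x$, choose smooth points $x_n\to x$ such that $f_{x_n}$ converges, and call the limit $f_x$. It norms $x$, and passing to the limit gives $S\cap\ker f_x\subset\Gamma_x$.

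*Step 3: the reflection $R_xz=z-2f_x(z)x$ is an isometry.*

Fix $x\in S$ and $\lambda\in\mathbb R$, and again parametrize $\Gamma_x$ by arc length. The function $N(t)=\|\lambda x+y(t)\|$ is positive and Lipschitz. For almost every $t$, both $\dot N(t)$ and $v=\dot y(t)\in S$ exist. Fix such a $t$, and put $y=y(t)$ and $w=(\lambda x+y)/N(t)$.

By Step 2, $f_x(v)=0$. Also $f_y(v)=0$, because $s\mapsto f_y(y(s))$ is maximal at $s=t$. Thus $v\in\Gamma_x\cap\Gamma_y$, and so $x,y\in\Gamma_v$. Since $\Gamma_v$ is a central plane section of $S$, it contains $w$. Hence $v\in\Gamma_w$, that is, $f_w(v)=0$.

Now $N(s)\ge f_w(\lambda x+y(s))$ with equality at $s=t$, so $\dot N(t)=f_w(v)=0$. Therefore $N$ is constant. In particular $\|\lambda x+y\|=\|\lambda x-y\|$ for all $y\in S\cap\ker f_x$ and all $\lambda$, which proves the claim.

*Conclusion.* The group of linear isometries of $B$ is compact, so by averaging it preserves an inner product. For this inner product, $R_x$ is the orthogonal reflection along $x$. Hence every orthogonal reflection preserves the norm of $B$. Any two distinct vectors of equal Euclidean length are exchanged by such a reflection, so the norm is a multiple of the Euclidean one. ∎
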